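\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cerc}{\mathbb S}
\newcommand{\J}{\mathcal J}
\newcommand{\vol}{\,\theta\wedge d\theta}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The $\nu$-invariant and tightness]{The $\nu$-invariant, Miyaoka-Yau
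inequalities and tight contact structures in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Miyaoka-Yau inequality bounds the $\nu$-invariant of a strictly
pseudoconvex CR $3$-manifold from below when the manifold has a suitable
Einstein filling. We show that the existence of a lower bound is tied to
contact topology. On every overtwisted contact manifold $\nu$ takes all
real values, so that a lower bound forces tightness. In the opposite
direction we prove two inequalities that need neither a filling nor an
embedding. The first concerns CR structures invariant under a free circle
action, transverse or not, and holds under Giroux's criterion for tightness.
The second is sharp, assumes no symmetry, and holds when a CR invariant
operator of second order satisfies the maximum principle.
\end{abstract}

\keywords{CR manifolds of dimension $3$, eta invariants, Burns-Epstein
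invariant, overtwisted contact structures}
\subjclass{32V05, 53D35, 53C21, 58J28}

\maketitle

\section{Introduction}

The $\nu$-invariant of Biquard and Herzlich \cite{BH} is a renormalized
$\eta$-invariant of closed strictly pseudoconvex CR $3$-manifolds. Biquard,
Herzlich and Rumin \cite{BHR} computed it on Seifert manifolds with a
transverse circle action, and used it as an obstruction to filling. If $M$
is the boundary at infinity of an asymptotically complex hyperbolic
Einstein metric on $N^4$, and if a Kronheimer-Mrowka invariant of $N$ is
nonzero, then Rollin's Miyaoka-Yau inequality \cite{Ro} reads
\begin{equation}\label{eq:MY}
\nu(M)\ \geq\ 3\operatorname{sign}(N)-\chi(N).
\end{equation}
The K\"ahler-Einstein case goes back to Burns and Epstein \cite{BE2}.

For a given $N$, the right-hand side of \eqref{eq:MY} does not involve the
complex structure $J$ on the contact distribution $H$. The left-hand side is
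defined on the whole space $\J(H)$ of compatible complex structures, most of
which are not embeddable and have no known Einstein filling. Its critical
points are the spherical structures. Cheng and Lee studied its gradient
flow, and showed that the standard sphere is a local minimum
\cite{CL1,CL2}. The first global question is then whether $\nu$ is bounded
from below on $\J(H)$.

\medskip

Our first result shows that such a bound is a criterion for tightness.

\begin{theo}\label{th:ot}
Let $(M,H)$ be a closed overtwisted contact $3$-manifold. Then $\nu$ takes
every real value on $\J(H)$. In particular, a closed contact $3$-manifold
on which $\nu$ is bounded from below is tight.
\end{theo}

The rest of the paper deals with the converse. Let first $M\to\Sigma$ be a
circle bundle over a closed surface, with an invariant contact structure.
The fibres tangent to $H$ lie over a union of circles
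$\Gamma\subset\Sigma$, the \emph{dividing set} \cite{Lu,Gi}. The
computations of \cite{BHR} concern the case $\Gamma=\emptyset$. In general,
an invariant $J$ induces a metric on $\Sigma\setminus\Gamma$ that is
singular along $\Gamma$. We denote by $K$ its curvature.

\begin{theo}\label{th:circle}
Let $H$ be an invariant contact structure on a circle bundle. There is a
constant $\nu_H$ such that, for every invariant $J\in\J(H)$,
\begin{equation}\label{eq:fp}
\nu(J)\ =\ \nu_H+\frac1{8\pi}\,\fp\int_{\Sigma\setminus\Gamma}K^2\,dA ,
\end{equation}
where $\fp$ is Hadamard's finite part. If no component of
$\Sigma\setminus\Gamma$ is a disc, then $\nu(J)\geq\nu_H$.
\end{theo}

The finite part of a divergent integral has no sign in general, and the
topological hypothesis cannot be dropped. It is the hypothesis of Giroux's
criterion, and one gets an equivalence.

\begin{cor}\label{cor:iff}
Suppose that $\Gamma$ has at least two components. Then $H$ is tight if and
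only if $\nu$ is bounded from below on the invariant elements of $\J(H)$.
\end{cor}

We now drop all symmetry, and assume that the first Chern class of $H$
vanishes over $\R$. The Burns-Epstein invariant $\mu$ \cite{BE1} is then
defined, and $\nu-3\mu$ depends only on $H$. Choose a contact form
$\theta$, with Reeb field $T$, and a real $1$-form $a$ such that $-i\,da$
is the curvature form of the Tanaka-Webster connection. Let $\alpha$ be the
horizontal vector field dual to $a_{|H}$, and put
\begin{equation}\label{eq:P}
P_a=\Delta_H+\sqrt3\,T-\frac2{\sqrt3}\,\alpha
+\Bigl(a(T)-\frac13|\alpha|^2-\frac1{\sqrt3}\dv\alpha\Bigr).
\end{equation}
This is the operator $\Delta_H+\sqrt3\,T$ coupled to the \emph{real}
connection $d+a/\sqrt3$. We say that $J$ is \emph{positive} if, for some
$a$, there is a function $u>0$ with $P_au\geq0$. This does not depend on
$\theta$. We denote by $Y$ the CR Yamabe constant, which equals $4\pi$ on
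the standard sphere.

\begin{theo}\label{th:pos}
If $J$ is positive, then $Y\geq0$ and
\[
\mu\ \geq\ -\Bigl(\frac{Y}{4\pi}\Bigr)^2\ \geq\ -1 ,
\]
and $\mu=-1$ only for the standard CR sphere. In particular, every positive
CR structure on the standard contact sphere satisfies the inequality
$\nu\geq-1$ given by \eqref{eq:MY} for the ball.
\end{theo}

\begin{cor}\label{cor:pi1}
If $J$ is positive and $\mu<0$, then $\pi_1(M)$ is finite, of order at most
$1/|\mu|$.
\end{cor}

The closest earlier result is due to Case and Yang \cite{CY}, who obtained
$\mu\geq-1$ for pseudo-Einstein manifolds with nonnegative Yamabe constant
and nonnegative Paneitz operator. The last condition holds on embeddable
manifolds \cite{Ta}, but fails on Rossi's spheres. On a pseudo-Einstein
manifold one may take $a=R\theta$, where $R$ is the Tanaka-Webster
curvature, and then $P_a1=R$. Theorem \ref{th:pos} therefore applies as soon
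as $R\geq0$, with no condition on the Paneitz operator. It also applies to
all small deformations of structures with $P_au>0$, for instance of Rossi's
spheres. On the other hand, the Yamabe operator alone is not enough.

\begin{prop}\label{prop:yam}
There is an overtwisted contact structure on $\cerc^3$ carrying CR
structures with $Y>0$ and $\mu$ arbitrarily negative.
\end{prop}

These results lead to the following conjecture, which we have \emph{not}
been able to prove in general.

\begin{conj}\label{conj}
A closed contact $3$-manifold is tight if and only if $\nu$ is bounded from
below on $\J(H)$. On the standard contact sphere, $\nu\geq-1$.
\end{conj}

By Theorem \ref{th:ot}, the second assertion contains Bennequin's theorem.
By \eqref{eq:MY}, a counterexample to it would be a CR structure with no
Einstein filling on the ball.

\medskip

The paper is organized as follows. Section \ref{sec:nu} recalls the local
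formula for the variations of $\nu$. In section \ref{sec:lutz} we compute
$\nu$ on Lutz tubes, and prove Theorem \ref{th:ot} and Proposition
\ref{prop:yam}. Formula \eqref{eq:fp} is established in section
\ref{sec:circle}, and its sign is studied in section \ref{sec:level}.
Section \ref{sec:squares} writes $\mu$ as a difference of squares and
derives Theorem \ref{th:pos}. The corollaries are proved in section
\ref{sec:cor}.

\section{The $\nu$-invariant}\label{sec:nu}

All manifolds are connected, and contact structures are cooriented. Given a
contact form $\theta$, the space $\J(H)$ consists of the complex structures
$J$ on $H$ for which $\gamma=d\theta(\cdot,J\cdot)$ is positive definite. It
is contractible. We follow the conventions of \cite{BHR,L2}. In a local
coframe with $d\theta=i\theta^1\wedge\theta^{\bar1}$, the Tanaka-Webster
connection form $\omega^1_1$, torsion $A=A_{11}$ and curvature $R$ satisfy
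\begin{equation}\label{eq:str}
\begin{aligned}
d\theta^1&=\theta^1\wedge\omega^1_1+\bar A\,\theta\wedge\theta^{\bar1},\\
d\omega^1_1&=R\,\theta^1\wedge\theta^{\bar1}
+A_{11,\bar1}\,\theta^1\wedge\theta
-A_{\bar1\bar1,1}\,\theta^{\bar1}\wedge\theta .
\end{aligned}
\end{equation}
The sub-Laplacian is $\Delta_Hu=-u_{1\bar1}-u_{\bar11}$. With the real
$1$-form $a=i\omega^1_1$, we set
\begin{equation}\label{eq:Xi}
\Xi=\bigl(R^2+12|A|^2\bigr)\vol-4\,a\wedge da .
\end{equation}

We shall use two known facts. The first is due to Burns and Epstein
\cite{BE1}, see also \cite{CL1}. If $i\,d\omega^1_1$ is exact, and if $a$ in
\eqref{eq:Xi} is any real primitive of it, then
\begin{equation}\label{eq:mu}
\mu=\frac1{48\pi^2}\int_M\Xi
\end{equation}
depends neither on $\theta$ nor on $a$. When $J$ varies, the variation of
$\Xi$ is, up to an exact form with a local primitive, a fixed multiple of
$\langle Q,\dot J\rangle\vol$. Here $Q$ is Cartan's tensor, which vanishes
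exactly on spherical structures.

The second fact is that, on any closed contact manifold, the gradient of
$\nu$ is the same multiple of $Q$ as that of $3\mu$
\cite[Theorems 1.3 and 8.1]{BH}. On the standard contact sphere one has
$\nu=3\mu+2$.

Suppose then that $H$ is trivial on an open set $U$, and that a path $J_t$,
together with a path of coframes, is constant outside a compact subset of
$U$. The two facts give
\begin{equation}\label{eq:var}
\nu(J_1)-\nu(J_0)=\frac1{16\pi^2}\int_U\bigl(\Xi_1-\Xi_0\bigr).
\end{equation}

\section{Computation of the invariant on Lutz tubes}\label{sec:lutz}

The \emph{tube of angle $L$} is the solid torus with coordinates
$x,y\in\R/2\pi\Z$ and $t\in[0,L]$, where $(\sqrt{2t},y)$ are polar
coordinates on the meridian discs, endowed with
\[
\theta=\cos t\,dx+\sin t\,dy .
\]
Put $\sigma=-\sin t\,dx+\cos t\,dy$, so that $d\theta=dt\wedge\sigma$ and
$d\sigma=\theta\wedge dt$. We call a function $u$ \emph{admissible} if it is
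smooth on $[0,L]$, positive on $(0,L]$, and satisfies $u(0)=0$ and
$u'(0)=2$. It defines a CR structure $J_u$ through
\[
\gamma=u^{-1}dt^2+u\,\sigma^2 .
\]
This structure is smooth along the core. Indeed, with $r=\sqrt{2t}$, the
metric $\gamma$ on $H$ is
$\frac{2t}{u}\,dr^2+\frac{u}{2t\cos^2t}\,r^2dy^2$, and both coefficients
are smooth functions of $r^2$ equal to $1$ at the origin.

\begin{lem}\label{lem:toric}
Let a tube be embedded in $(M,H)$. Consider the CR structures on $M$ which
are fixed outside the tube and equal to $J_u$ inside, where $u$ is
admissible and fixed near $t=L$. Then
\[
\nu=\mathrm{const}+\frac1{16}\,I(u),\qquad
I(u)=\int_0^L\bigl(u''^2-10\,u'^2+9\,u^2\bigr)\,dt .
\]
\end{lem}

\begin{proof}
Take $\theta^1=(u^{-1/2}dt+iu^{1/2}\sigma)/\sqrt2$. The structure equations
\eqref{eq:str} give
\[
a=\frac u2\,\theta-\frac{u'}2\,\sigma,\qquad A=-\frac{iu}2,\qquad
da=\frac{u-u''}2\,d\theta+u'\,dt\wedge\theta .
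\]
Hence $R=\frac12(u-u'')$ and
$a\wedge da=\bigl(\frac14u(u-u'')+\frac12u'^2\bigr)\vol$, so that
\[
\Xi=\tfrac14\bigl(u''^2+2uu''-8u'^2+9u^2\bigr)\vol .
\]
This coframe becomes smooth along the core after a rotation of angle $y$,
which replaces $a$ by $a+dy$. The extra term $dy\wedge da$ is exact, and its
integral involves only the values of
$a(\partial_x)=\frac12(u\cos t+u'\sin t)$ at $t=0$ and $t=L$. These do not
depend on $u$. The lemma follows from \eqref{eq:var} after one integration
by parts.
\end{proof}

The Euler-Lagrange operator of $I$ is $(\partial_t^2+1)(\partial_t^2+9)$.
For $0<\delta<\pi/2$, let
\begin{equation}\label{eq:phi}
\phi_\delta(t)=\frac{2\sin t\,\sin^2(t+\delta)}{\sin^2\delta}
\quad\text{on }[0,\pi-\delta],\qquad
\phi_\delta(t)=0\quad\text{for }t\geq\pi-\delta .
\end{equation}
This function is nonnegative and of class $C^{1,1}$. On $[0,\pi-\delta]$ it
is a trigonometric polynomial with frequencies $1$ and $3$, hence solves the
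Euler-Lagrange equation. Since $\phi_\delta(0)=0$, and since $\phi_\delta$
vanishes with its derivative at $\pi-\delta$, integration by parts leaves a
single term:
\begin{equation}\label{eq:Iphi}
I(\phi_\delta)=-\phi_\delta'(0)\,\phi_\delta''(0)=-16\cot\delta .
\end{equation}

\begin{prop}\label{prop:tube}
If $L>\pi$, then $I$ takes every real value on the admissible functions
that agree with a given one near $t=L$.
\end{prop}

\begin{proof}
Fix a smooth function $v\geq0$ that vanishes on $[0,\pi]$, is positive on
$(\pi,L]$, and has the prescribed germ at $L$. The supports of $\phi_\delta$
and $v$ are disjoint, so that
\[
I(\phi_\delta+v)=I(v)-16\cot\delta .
\]
Mollify $\phi_\delta$ near $\pi-\delta$, and add a small multiple of a
nonnegative bump function that is positive on $[\pi-\delta,\pi]$. This
approximates $\phi_\delta+v$ in the Sobolev space $W^{2,2}$ by admissible
functions with the same germs at $0$ and $L$. Letting $\delta\to0$, we see
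that $I$ is unbounded from below.

Adding $k^{-1}\beta(t)\sin kt$ to an admissible function, with $\beta$ a
bump function and $k\to\infty$, shows that $I$ is unbounded from above. The
set of competitors is convex, so all values are taken.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ot}]
A full Lutz twist along a transverse knot produces an overtwisted contact
structure which is homotopic to $H$ as a plane field, and which contains a
tube of angle $2\pi$ \cite[\S4.3]{Ge}. Overtwisted structures on a closed
$3$-manifold that are homotopic as plane fields are isotopic \cite{El}.
Thus $(M,H)$ itself contains such a tube. Choose $J\in\J(H)$ of the form
$J_u$ on it, and apply Lemma \ref{lem:toric} and Proposition
\ref{prop:tube}.
\end{proof}

\begin{rem}
The condition $L>\pi$ says exactly that the interior of the tube contains a
Legendrian meridian, which bounds an overtwisted disc. It is what allows $v$
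to be chosen independently of $\delta$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:yam}]
Take $L=5\pi/2$, and collapse the circles $x$ at $t=L$. This gives an
overtwisted contact structure on $\cerc^3$, with a symmetry
$(t,x,y)\mapsto(L-t,y,x)$. Functions $u$ that are admissible at both ends
define CR structures on it, and the proof of Lemma \ref{lem:toric}, applied
at both cores, gives $\mu=\mathrm{const}+I(u)/48$.

The first eigenfunction of the Yamabe operator $4\Delta_H+R$ depends only on
$t$. The sign of $Y$ is therefore that of the quadratic form
\[
\mathcal Y_u(\varphi)=\int_0^L
\Bigl(4u\,\varphi'^2+\frac{u-u''}2\,\varphi^2\Bigr)dt ,
\]
which is \emph{linear} in $u$. For $u=\phi_\delta$, a direct computation
shows that $\varphi_0=\sin(t+\delta)^{-1/2}$ solves
$-4(u\varphi_0')'+\frac12(u-u'')\varphi_0=0$ on $[0,\pi-\delta)$. As
$u\varphi_0'/\varphi_0$ tends to $0$ at both ends,
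\[
\mathcal Y_{\phi_\delta}(\varphi)
=4\int_0^{\pi-\delta}\phi_\delta\,\varphi_0^2\,
\bigl((\varphi/\varphi_0)'\bigr)^2dt\ \geq\ 0 .
\]
For $u_1=\frac{2L}\pi\sin\frac{\pi t}L$, the form $\mathcal Y_{u_1}$ is
positive definite, because $u_1-u_1''>0$ on $(0,L)$. Hence $\mathcal Y_u$ is
positive definite for
\[
u=(1-\epsilon)\bigl(\phi_\delta(t)+\phi_\delta(L-t)\bigr)+\epsilon u_1 ,
\]
and $I(u)\to-32\cot\delta$ as $\epsilon\to0$. It remains to mollify $u$ near
the two points where $u''$ jumps. This is a small change in $W^{2,2}$, in a
region where $u>0$, so it preserves the positivity of $\mathcal Y_u$ and
changes $I(u)$ arbitrarily little.
\end{proof}

\section{Computation of the invariant on circle bundles}\label{sec:circle}

Let $\pi:M\to\Sigma$ be a principal circle bundle, whose generator $X$ has
period $2\pi$, and let $\theta$ and $J$ be invariant. Put $f=\theta(X)$, so
that $\Gamma=\{f=0\}$ and $df=-\iota_Xd\theta$. Over $\Gamma$ the field $X$
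is horizontal and $df(JX)\neq0$. Away from $\Gamma$, the contact form
$\theta'=\theta/|f|$ has Reeb field $\pm X$ and no torsion. The metric
$g=\gamma/|f|$ descends to $\Sigma\setminus\Gamma$, and its Gauss curvature
$K$ is the Tanaka-Webster curvature of $\theta'$.

The form $K^2\,\theta'\wedge d\theta'$ is unchanged when $\theta'$ is
multiplied by a constant. It is thus a polynomial in the derivatives of
$\log|f|$ with smooth coefficients, and has a pole of finite order along
$\Gamma$. The finite part in \eqref{eq:fp} is the constant term in the
expansion of $\int_{|f|>\epsilon}K^2dA$ as $\epsilon\to0$.

We shall use repeatedly that, if $\Psi$ has a Laurent expansion at $0$, then
$\Psi(\epsilon)-\Psi(-\epsilon)$ has no constant term. This shows that the
finite part does not depend on the defining function of $\Gamma$. It also
shows that the finite part of $\int d\beta$ vanishes when $\beta$ has a pole
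of finite order along $\Gamma$.

\begin{proof}[Proof of formula \eqref{eq:fp}]
Vary $J$ among invariant structures, keeping $\theta$ fixed. Then $\dot g$
is trace free, $\dot K=\frac12\dv\dv\dot g$, and
\begin{equation}\label{eq:Kdot}
\frac{d}{dt}\bigl(K^2dA\bigr)=\langle\nabla^2K,\dot g\rangle\,dA
+\dv\bigl(K\dv\dot g-\dot g(\nabla K)\bigr)\,dA .
\end{equation}
Suppose first that the variation is supported over a small disc in
$\Sigma\setminus\Gamma$. In an invariant coframe for $\theta'$, the form $a$
comes from $\Sigma$, so $a\wedge da=0$. By \eqref{eq:var},
\[
\dot\nu=\frac1{8\pi}\int\langle\nabla^2K,\dot g\rangle\,dA .
\]
This identifies the gradient of $\nu$ over $\Sigma\setminus\Gamma$. That
gradient is a multiple of Cartan's tensor, hence is smooth on $M$. So the
same formula holds for every invariant variation, with a convergent
integral.

The last term of \eqref{eq:Kdot} lifts to $M$ as the differential of a
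$2$-form that is unchanged by constant rescalings of $\theta'$. As above,
this $2$-form has a pole of finite order, and the term has no finite part.
The two sides of \eqref{eq:fp} thus have the same derivative, and the space
of invariant structures is connected.
\end{proof}

We shall need the precise shape of $g$ near the dividing set.

\begin{lem}\label{lem:normal}
Near each component of $\Gamma$ there are smooth coordinates
$x\in\R/\ell\Z$ and $y$, with $\Gamma=\{y=0\}$, in which
\[
g=|y|^{-3}\,e(x,y)\,(dx^2+d\rho^2)+O(y^\infty),\qquad \rho=y^2 ,
\]
where $e$ is smooth and $e=1+O(y^2)$.
\end{lem}

\begin{proof}
Since $df(JX)\neq0$, the torus $\{f=0\}$ is noncharacteristic for
$\bar\partial_b$. By Borel's lemma, any parametrization $x$ of the circle
extends to an invariant function $\zeta=x+i\rho$ with
$\bar\partial_b\zeta=O(f^\infty)$. Write
$d\zeta=\zeta_0\theta+\zeta_1\theta^1+O(f^\infty)$. Evaluating on $X$ gives
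\[
\zeta_1=-\zeta_0f/\theta^1(X)+O(f^\infty).
\]
Along the torus $d\zeta\neq0$, so $\zeta_0\neq0$ and $\zeta_1$ vanishes
exactly to first order.

It follows that $|d\zeta|^2$, restricted to $H$, is $f^2\gamma$ times a
smooth positive function, up to flat terms. The projection $H\to T\Sigma$
has a Jacobian vanishing simply along $\Gamma$, so the same is true of
$dx\wedge d\rho$ on $\Sigma$. Moreover $\rho$ and $d\rho$ vanish along
$\Gamma$. Changing $\zeta$ to $-\zeta$ if needed, we get $\rho=y^2$ for a
smooth defining function $y$, and $g$ has the stated form with $e>0$.

A change of parametrization with derivative $\lambda>0$ multiplies $e(x,0)$
by $\lambda^{-1/2}$. We can therefore arrange $e(x,0)=1$. Finally, with
$\vartheta$ a local fibre coordinate, write
\[
\theta/f=d\vartheta+(\beta_1dx+\beta_2dy)/y .
\]
Along $\Gamma$ one has $\pi_*H=\ker d\zeta=\R\partial_y$, hence
$\beta_2(x,0)=0$. So $d(\theta/f)$ contains no term in $y^{-1}$. Up to sign
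and flat terms it equals the area form $2e\,y^{-2}dx\wedge dy$, which gives
$\partial_ye(x,0)=0$.
\end{proof}

\section{The sign of the finite part}\label{sec:level}

We now finish the proof of Theorem \ref{th:circle}. We may assume
$\Gamma\neq\emptyset$. The method is to integrate an identity attached to
the solution of a linear equation, and to control the remainder by the Euler
characteristic of its sublevel sets. Arguments of this kind are familiar in
Riemannian geometry, see \cite{AM,St}.

Let $S$ be a component of $\Sigma\setminus\Gamma$. Near its boundary we use
the coordinates of Lemma \ref{lem:normal}, with $y>0$ on $S$.

\begin{lem}\label{lem:psi}
There is a function $\psi>0$ on $S$ with $\dv\nabla\psi=-1$, which is smooth
in $(x,y)$ up to the boundary and satisfies $\psi=4y+b(x)y^2+O(y^3)$.
\end{lem}

\begin{proof}
Up to flat terms, the equation is
$(\partial_x^2+\partial_\rho^2)\psi=-y^{-3}e$. One has
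$\partial_\rho^2y^k=\frac k2(\frac k2-1)y^{k-4}$, and $e$ has no term in
$y$. So there is a formal solution $4y+O(y^3)$ in powers of $y$. Let
$\psi_0$ be a function on $S$ with this expansion.

In the coordinates $(x,\rho)$ the conformal class of $g$ is smooth up to the
boundary, and so is the $2$-form $(\dv\nabla\psi_0+1)\,dA$. The ordinary
Dirichlet problem then provides a correction which is smooth in $(x,\rho)$
and vanishes for $\rho=0$. Positivity follows from the maximum principle.
\end{proof}

We may suppose that $\psi$ is a Morse function. Indeed, a small compactly
supported perturbation $\tilde\psi$ is one, and it solves the same equation
for the conformal metric $(-\dv\nabla\tilde\psi)\,g$. The finite part is
continuous under this change, and only the form of $g$ near the boundary
will be used below.

Put $G=|\nabla\psi|$ and, away from the critical points,
\[
N=\nabla\psi/G,\qquad \kappa=\dv N,\qquad Z=\nabla_NN-\kappa N .
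\]
Define a function $s>0$ by
\begin{equation}\label{eq:s}
s^2+Gs=2\psi .
\end{equation}

\begin{lem}\label{lem:id2}
Away from the critical points of $\psi$,
\begin{equation}\label{eq:id2}
K^2=\Bigl(K+\frac3{s^2}\Bigr)^2
+\frac{12\,G}{s^2(2s+G)}\Bigl(\bigl(\kappa+\tfrac3{2s}\bigr)^2
+|\nabla_NN|^2\Bigr)+\dv B ,
\end{equation}
where $B=-6s^{-2}Z+6s^{-3}N$.
\end{lem}

\begin{proof}
Any unit vector field on a surface satisfies $K=\dv Z$. The component of
$\nabla G$ orthogonal to $N$ is $G\,\nabla_NN$, and the equation for $\psi$
reads $N(G)=-1-G\kappa$. Differentiating \eqref{eq:s}, we get
\[
N(s)=\frac{2G+s+sG\kappa}{2s+G},\qquad
\langle\nabla s,\nabla_NN\rangle=-\frac{sG}{2s+G}\,|\nabla_NN|^2 .
\]
Now
\[
\dv B=-\frac{6K}{s^2}
+\frac{12}{s^3}\bigl(\langle\nabla s,\nabla_NN\rangle-\kappa N(s)\bigr)
+\frac{6\kappa}{s^3}-\frac{18}{s^4}N(s).
\]
So $K^2-(K+3s^{-2})^2-\dv B$ is the sum of the required term in
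$|\nabla_NN|^2$ and of
\[
s^{-4}\bigl((12s\kappa+18)N(s)-6s\kappa-9\bigr)
=3s^{-4}(2s\kappa+3)\bigl(2N(s)-1\bigr).
\]
Since $2N(s)-1=G(2s\kappa+3)/(2s+G)$, the lemma follows.
\end{proof}

\subsection*{The boundary terms}
Let $N_0$ be the unit normal of the curves $y=\mathrm{const}$ pointing into
$S$, and let $\kappa_0=\dv N_0$. Lemmas \ref{lem:normal} and \ref{lem:psi}
give $G=\sqrt y\,(2+by+O(y^2))$. The coefficient $b$ cancels in
\eqref{eq:s}, and
\[
s=2\sqrt y\,(1+O(y^2)),\qquad
K=-\frac3{4y}(1+O(y^2)),\qquad
\kappa_0=-\frac3{4\sqrt y}(1+O(y^2)).
\]
The angle between $N$ and $N_0$ is of the size of
$\psi_x/\psi_\rho=O(y^3)$, and so is its derivative in $x$. Therefore
\[
\kappa=\kappa_0(1+O(y^5)),\qquad |\nabla_NN|=O(y^{5/2}).
\]
Since $dA=O(y^{-2})\,dx\,dy$, the two nonnegative terms in \eqref{eq:id2}
are integrable near the boundary.

The length element of the curve $\{y=\epsilon\}$ is
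$dl=O(\epsilon^{-3/2})\,dx$. By the estimates above, the outward flux of $B$
through it is
\[
\int_{y=\epsilon}\bigl(-6\kappa_0s^{-2}-6s^{-3}\bigr)\,dl+O(\epsilon).
\]
As a function of $s$, the integrand is stationary at $s_0=-3/(2\kappa_0)$,
where it equals $\frac89|\kappa_0|^3$. As $s/s_0=1+O(\epsilon^2)$, the flux
is
\[
\frac89\int_{y=\epsilon}|\kappa_0|^3\,dl+O(\epsilon).
\]
This no longer involves $\psi$. By Lemma \ref{lem:normal}, its values on the
two sides of a component of $\Gamma$ are $\epsilon^{-3}\Phi(\epsilon)$ and
$\epsilon^{-3}\Phi(-\epsilon)$, for one smooth function $\Phi$. The constant
terms of the two fluxes thus cancel.

\subsection*{The critical points}
Let $p$ be a critical point, and $\ind p=\pm1$ the index of $\nabla\psi$
there. The function $s$ is continuous, with $s(p)^2=2\psi(p)$, and
$Z=O(1/r)$ at distance $r$ from $p$. The flux of $Z$ into a small disc
around $p$ tends to $2\pi\ind p$, as in the proof of the Poincar\'e-Hopf
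formula. The flux of $B$ therefore tends to $-6\pi\ind p/\psi(p)$.
Integrating \eqref{eq:id2} and adding over all components, we obtain
\begin{equation}\label{eq:morse}
\fp\int_{\Sigma\setminus\Gamma}K^2\,dA\ \geq\
-6\pi\sum_p\frac{\ind p}{\psi(p)} .
\end{equation}

On a component $S$, let $S_t=\{\psi\leq t\}\subset\bar S$. For a regular
value $t$, the Euler characteristic of $S_t$ is the sum of the indices of
the critical points it contains. Hence
\[
\sum_{p\in S}\frac{\ind p}{\psi(p)}=\int_0^\infty\chi(S_t)\,\frac{dt}{t^2}.
\]
The function $\psi$ has no interior local minimum, so each component of
$S_t$ contains a boundary circle of $S$. If such a component is a disc, it
has no other boundary, and it is the whole of $\bar S$. When $S$ is not a
disc we thus have $\chi(S_t)\leq0$ for all regular values $t$, and the
right-hand side of \eqref{eq:morse} is nonnegative. This completes the proof
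of Theorem \ref{th:circle}.\qed

\section{The invariant as a difference of squares}\label{sec:squares}

We return to an arbitrary closed CR manifold on which $i\,d\omega^1_1$ has a
real primitive $a=a_1\theta^1+a_{\bar1}\theta^{\bar1}+a_0\theta$. Integrals
of functions are taken against $\theta\wedge d\theta$, and
$\langle z,z'\rangle=\Re(z\bar z')$. We set
\begin{gather*}
n=|a_1|^2=\tfrac12|\alpha|^2,\qquad b=ia_1^2,\qquad q=2a_{1,1},\\
w=a_{1,\bar1}+a_{\bar1,1}=\dv\alpha,\qquad c=R-a_0,\qquad
V=a_0-\tfrac23n .
\end{gather*}

\begin{prop}\label{prop:sos}
For every contact form and every primitive $a$,
\begin{equation}\label{eq:sos}
48\pi^2\mu=\int_M|q-3A-b|^2+3\,\bigl|A-\tfrac13b\bigr|^2-3V^2-w^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:str}, the equation $da=i\,d\omega^1_1$ reads
\begin{equation}\label{eq:da}
2a_{1,\bar1}=w-ic,\qquad
a_{1,0}-a_{0,1}+A\,a_{\bar1}=-iA_{11,\bar1}.
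\end{equation}
One has $a\wedge da=\bigl(a_0R-2\Re(a_{\bar1}A_{11,\bar1})\bigr)\vol$, so
that
\begin{equation}\label{eq:i0}
48\pi^2\mu=\int_MR^2+12|A|^2-4a_0R-4\langle q,A\rangle .
\end{equation}
The commutation formula $a_{1,1\bar1}-a_{1,\bar11}=ia_{1,0}+Ra_1$
\cite[Lemma 2.3]{L2} gives
\[
2\Re\int_M-ia_{\bar1}a_{1,0}=\int_M\tfrac12\bigl(|q|^2-w^2-c^2\bigr)+2Rn .
\]
Multiply the second equation in \eqref{eq:da} by $-2ia_{\bar1}$, take the
real part and integrate. This yields
\begin{equation}\label{eq:i1}
\int_M\langle q,A\rangle=\int_M\tfrac12\bigl(|q|^2-w^2-c^2\bigr)+2Rn+a_0c
+2\langle A,b\rangle .
\end{equation}
Finally, the real part of $\int_M(ia_1^2a_{\bar1})_{,\bar1}=0$ is
\begin{equation}\label{eq:i2}
\int_M2nc+\langle b,q\rangle=0 .
\end{equation}
In \eqref{eq:i0}, write $-4\langle q,A\rangle$ as
$-6\langle q,A\rangle+2\langle q,A\rangle$, and apply \eqref{eq:i1} to the
second term. Then substitute $R=a_0+c$ and use \eqref{eq:i2}. All terms in
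$c$ disappear, and
\[
48\pi^2\mu=\int_M|q|^2-6\langle q,A\rangle+12|A|^2+4\langle A,b\rangle
-2\langle b,q\rangle-3a_0^2+4a_0n-w^2 .
\]
This is \eqref{eq:sos}. The quartic terms created by completing the squares
add up to $(1+\frac13-\frac43)n^2=0$, because $|b|=n$.
\end{proof}

\subsection*{The choice of gauge}
There are two negative squares in \eqref{eq:sos}, and two functions are at
our disposal: we may change $\theta$ conformally, and add an exact form to
$a$. The resulting equations turn out to be linear.

Let $\hat\theta=e^{2f}\theta$ and
$\hat\theta^1=e^f(\theta^1+2if_{\bar1}\theta)$. By \cite[\S5]{L1}, for any
real function $\psi$, the form
\[
\hat a=a+d\psi+3i\bigl(f_1\theta^1-f_{\bar1}\theta^{\bar1}\bigr)
+\bigl(\Delta_Hf-8|f_1|^2\bigr)\theta
\]
is a primitive of $i\,d\hat\omega^1_1$.

\begin{lem}\label{lem:gauge}
Let $u_\pm=e^{f\pm\psi/\sqrt3}$, and let $P_a^*$ be the formal adjoint of
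$P_a$. Then
\[
e^{2f}\Bigl(\hat V-\frac{\hat w}{\sqrt3}\Bigr)=\frac{P_au_+}{u_+},\qquad
e^{2f}\Bigl(\hat V+\frac{\hat w}{\sqrt3}\Bigr)=\frac{P_a^*u_-}{u_-}.
\]
\end{lem}

\begin{proof}
The new Reeb field is
$\hat T=e^{-2f}(T+2if_1Z_{\bar1}-2if_{\bar1}Z_1)$, where $Z_1$ is dual to
$\theta^1$, and $\hat a_1=e^{-f}(a_1+\psi_1+3if_1)$. Let $\nabla$ be the
horizontal gradient. Using $f_{1\bar1}-f_{\bar11}=iTf$, one finds
\begin{align*}
e^{2f}\hat V&=V+\Delta_Hf-|\nabla f|^2+T\psi
-\tfrac23\langle\alpha,\nabla\psi\rangle-\tfrac13|\nabla\psi|^2,\\
e^{2f}\hat w&=w-\Delta_H\psi
+2\langle\nabla f,\alpha+\nabla\psi\rangle-3\,Tf .
\end{align*}
With $h=f\pm\psi/\sqrt3$, the combination
$e^{2f}(\hat V\mp\hat w/\sqrt3)$ is therefore
\[
\Delta_Hh-|\nabla h|^2\pm\sqrt3\,Th
\mp\tfrac2{\sqrt3}\langle\alpha,\nabla h\rangle+V\mp\tfrac1{\sqrt3}w .
\]
This is $e^{-h}P_ae^h$ for the upper sign, and $e^{-h}P_a^*e^h$ for the
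lower sign.
\end{proof}

In particular $J$ is positive if and only if $V-w/\sqrt3\geq0$ for some
choice of $\theta$ and $a$. Positivity is thus a CR invariant condition.

\begin{rem}
The operator $P_a$ belongs to the family of CR invariant sub-Laplacians on
densities \cite{GG}, for a nonreal value of the weight. The use of the
positive eigenfunctions of an operator and of its adjoint is borrowed from
Donsker and Varadhan \cite{DV}. The comparison with $Y^2$ below is modelled
on Gursky's inequality in conformal geometry of dimension $4$ \cite{Gu}.
\end{rem}

Let $W$ be a smooth real function. Since $H$ is bracket generating,
$P_a-W$ is subelliptic and satisfies the strong maximum principle \cite{Bo}.
For large $\Lambda$, the inverse of $P_a-W+\Lambda$ on continuous functions
is compact and strongly positive. By the Krein-Rutman theorem, $P_a-W$ has a
real eigenvalue $\lambda(W)$ with a smooth positive eigenfunction. The same
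holds for $P_a^*-W$. Pairing the eigenfunctions shows that the two
eigenvalues agree, that $\lambda$ is $1$-Lipschitz for the uniform norm, and
that $\lambda(0)\geq0$ if and only if $P_au\geq0$ for some $u>0$.

\begin{lem}\label{lem:W}
\emph{(i)} If $\lambda(W)=0$, then $16\pi^2\mu\geq-\int_MW^2$.

\emph{(ii)} For every $W$ and every function $\varphi>0$,
\[
\int_M\varphi\,(4\Delta_H+R)\varphi\ \geq\
\int_M\bigl(W+\lambda(W)\bigr)\varphi^2 .
\]
\end{lem}

\begin{proof}
For (i), let $u_+$ and $u_-$ be positive elements of the kernels of $P_a-W$
and $P_a^*-W$. They determine $f$ and $\psi$. By Lemma \ref{lem:gauge},
$\hat w=0$ and $\hat V=e^{-2f}W$. Since
$\hat\theta\wedge d\hat\theta=e^{4f}\vol$, Proposition \ref{prop:sos} gives
the result.

For (ii), let $u_+$ be the positive eigenfunction of $P_a-W$. Take
$e^f=\varphi$, and define $\psi$ by $u_+=e^{f+\psi/\sqrt3}$. Then
\[
\hat V-\hat w/\sqrt3=\varphi^{-2}\bigl(W+\lambda(W)\bigr).
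\]
Now $\hat V\leq\hat a_0=\hat R-\hat c$, and both $\hat w$ and $\hat c$ are
divergences by \eqref{eq:da}. Integrating against
$\hat\theta\wedge d\hat\theta$, we bound the right-hand side of (ii) by
$\int\hat R\,\hat\theta\wedge d\hat\theta$. This is its left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
Recall that $Y$ is the infimum of
$E(\varphi)=\int\varphi(4\Delta_H+R)\varphi$ over the positive functions
with $\int\varphi^4=1$, and that $Y\leq4\pi$ \cite{JL}. By hypothesis
$\lambda(0)\geq0$, so Lemma \ref{lem:W}(ii) with $W=0$ gives $Y\geq0$.

Given such a $\varphi$, take $W=E(\varphi)\,\varphi^2$. Then Lemma
\ref{lem:W}(ii) gives $\lambda(W)\leq0$. By continuity, $\lambda(tW)=0$ for
some $t\in[0,1]$, and Lemma \ref{lem:W}(i) yields
\[
16\pi^2\mu\ \geq\ -t^2E(\varphi)^2\ \geq\ -E(\varphi)^2 .
\]
Letting $E(\varphi)$ tend to $Y$ proves the inequality.

Suppose that $\mu=-1$. Then $\lambda(0)>0$, for otherwise Lemma
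\ref{lem:W}(i) would give $\mu\geq0$. So $P_au>0$ for some $u>0$, and all CR
structures close to $J$ are positive. Hence $J$ is a local minimum of $\mu$,
its Cartan tensor vanishes, and $J$ is spherical. By Corollary
\ref{cor:pi1}, whose proof below uses only the inequality, $M$ is simply
connected. The developing map is then a CR diffeomorphism onto the standard
sphere.
\end{proof}

\section{Proof of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:pi1}]
Positivity lifts to a cover of degree $k$, on which the invariant
\eqref{eq:mu} equals $k\mu$. Hence $k\mu\geq-1$, and every subgroup of
finite index in $\pi_1(M)$ has index at most $1/|\mu|$. Fundamental groups
of closed $3$-manifolds are residually finite, by \cite{He} and Perelman's
geometrization theorem. So $\pi_1(M)$ is finite, of order at most $1/|\mu|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
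Giroux proved that an invariant contact structure with disconnected dividing
set is tight if and only if no component of $\Sigma\setminus\Gamma$ is a
disc \cite[\S4]{Gi}. In the tight case, Theorem \ref{th:circle} gives the
lower bound.

Suppose now that some component $D$ is a disc. It is enough to find in
$(M,H)$ a tube of angle $L>\pi$ on which $X=\pm\partial_x$. Indeed the
structures $J_u$ are then invariant, and Lemma \ref{lem:toric} and
Proposition \ref{prop:tube} apply. By Lutz's theorem \cite{Lu}, an invariant
contact structure on $M$ is determined, up to equivariant isomorphism, by
$\Gamma$ and the sign of $f$. We therefore only have to construct one such
structure that contains a tube.

Over a disc slightly larger than $D$, put a tube of angle
$L\in(\pi,3\pi/2)$. Its dividing set is the circle $t=\pi/2$. Over an
annulus around each other component of $\Gamma$, put the contact form
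$y\,d\vartheta\pm dx$. What remains of $\Sigma$ is a union of compact
surfaces. On each of them we must extend the connection form $\theta/f$,
given near the boundary, so that its curvature has a prescribed sign. By
Stokes' formula, this is possible as soon as the total curvature imposed by
the boundary values has that sign.

Since $\Gamma$ is disconnected, each of these surfaces is adjacent to one of
the annuli. Shrinking that annulus adds an arbitrarily large amount of
curvature of the right sign, because the curvature there is
$y^{-2}dx\wedge dy$ up to orientation. The extension thus exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in
potential theory}, Calc. Var. Partial Differential Equations \textbf{59}
(2020).

\bibitem{BH} O. Biquard and M. Herzlich, \emph{A Burns-Epstein invariant for
ACHE $4$-manifolds}, Duke Math. J. \textbf{126} (2005).

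\bibitem{BHR} O. Biquard, M. Herzlich and M. Rumin, \emph{Diabatic limit,
eta invariants and Cauchy-Riemann manifolds of dimension $3$}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{40} (2007); arXiv:math/0506228.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack
et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

\bibitem{BE1} D. Burns and C. L. Epstein, \emph{A global invariant for three
dimensional CR-manifolds}, Invent. Math. \textbf{92} (1988).

\bibitem{BE2} D. Burns and C. L. Epstein, \emph{Characteristic numbers of
bounded domains}, Acta Math. \textbf{164} (1990).

\bibitem{CY} J. S. Case and P. Yang, \emph{A Paneitz-type operator for CR
pluriharmonic functions}, Bull. Inst. Math. Acad. Sin. \textbf{8} (2013).

\bibitem{CL1} J.-H. Cheng and J. M. Lee, \emph{The Burns-Epstein invariant
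and deformation of CR structures}, Duke Math. J. \textbf{60} (1990).

\bibitem{CL2} J.-H. Cheng and J. M. Lee, \emph{A local slice theorem for
$3$-dimensional CR structures}, Amer. J. Math. \textbf{117} (1995).

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, \emph{On a variational
formula for the principal eigenvalue for operators with maximum principle},
Proc. Nat. Acad. Sci. USA \textbf{72} (1975).

\bibitem{El} Y. Eliashberg, \emph{Classification of overtwisted contact
structures on $3$-manifolds}, Invent. Math. \textbf{98} (1989).

\bibitem{Ge} H. Geiges, \emph{An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem{Gi} E. Giroux, \emph{Structures de contact sur les vari\'et\'es
fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv.
\textbf{76} (2001).

\bibitem{GG} A. R. Gover and C. R. Graham, \emph{CR invariant powers of the
sub-Laplacian}, J. Reine Angew. Math. \textbf{583} (2005).

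\bibitem{Gu} M. J. Gursky, \emph{The principal eigenvalue of a conformally
invariant differential operator, with an application to semilinear elliptic
PDE}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem{He} J. Hempel, \emph{Residual finiteness for $3$-manifolds}, in
Combinatorial group theory and topology, Ann. of Math. Stud. \textbf{111},
1987.

\bibitem{JL} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR
manifolds}, J. Differential Geom. \textbf{25} (1987).

\bibitem{L1} J. M. Lee, \emph{The Fefferman metric and pseudohermitian
invariants}, Trans. Amer. Math. Soc. \textbf{296} (1986).

\bibitem{L2} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds},
Amer. J. Math. \textbf{110} (1988).

\bibitem{Lu} R. Lutz, \emph{Structures de contact sur les fibr\'es
principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27}
(1977).

\bibitem{Ro} Y. Rollin, \emph{Rigidit\'e d'Einstein du plan hyperbolique
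complexe}, J. Reine Angew. Math. \textbf{567} (2004).

\bibitem{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$},
J. Differential Geom. \textbf{122} (2022).

\bibitem{Ta} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for
embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020).

\end{thebibliography}

\end{document}
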